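\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dJ}{\Delta\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Thin inclusions of arbitrary contrast]{Asymptotic Expansions for Higher Order Elliptic Equations with Thin Inclusions of Arbitrary Contrast}
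\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic expansions, higher order equations, thin inclusions, high contrast, topological gradient}
\subjclass[2020]{Primary 35C20; Secondary 35J40, 49Q12}

\begin{abstract}
We derive the topological expansion of an elliptic energy of order $2m$ with respect to a small thin inclusion, uniformly over all values $\kappa\in(0,\infty)$ of the coefficient in the inclusion. It holds for every $m$, in every dimension, and with no relation between the length and the aspect ratio. The expansion has two terms. Its relative error is linear in the aspect ratio, which is optimal. For the planar strip of Aspri, Beretta, Scherzer and Muszkieta, we find the exact range of contrasts in which their formula holds, its next term, and the formulas that replace it outside that range.
\end{abstract}
\maketitle

\section{Introduction}

We study how the minimum of a higher order smoothing functional reacts to a thin inclusion. Given a bounded function $f$ on $\Omega\subset\R^d$ and a positive weight $v$, let $u\in H^m_0(\Omega)$ minimize
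\begin{equation}\label{eq:J}
\mathcal J(u;v)=\frac12\int_\Omega(u-f)^2\,dx+\frac\alpha2\int_\Omega v|\nabla^mu|^2\,dx,
\end{equation}
so that $u+\alpha(-1)^m(\nabla\cdot)^m(v\nabla^mu)=f$. Change $v$ from $1$ to $\kappa$ on a small set $\Omega_\ve$ near a point $y$. Call $v_\ve$ the new weight and $u_\ve$ the new minimizer, and put
\[
\dJ=\mathcal J(u_\ve;v_\ve)-\mathcal J(u;v),\qquad E=\nabla^mu(y).
\]
Aspri, Beretta, Scherzer and Muszkieta \cite[Theorem 5.1]{ABSM} took $d=2$, $m\ge2$, and for $\Omega_\ve$ the $\ve^2$-neighborhood of a segment of length $2\ve$ with normal $n$. For fixed $\kappa\in(0,\frac12)$ they proved
\begin{equation}\label{eq:old}
\dJ=2\ve^3\alpha(\kappa-1)\M E\cdot E+o(\ve^3),\qquad \M=I+\Big(\frac1\kappa-1\Big)n^{\otimes m}\otimes n^{\otimes m}.
\end{equation}
The case $m=1$ is in \cite{BGMS}. In edge detection and photoacoustic tomography this formula is used with both $\kappa$ and $\ve$ small. However, its main term blows up as $\kappa\to0$, whereas $\dJ$ stays bounded.

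Our main result, Theorem \ref{th:main}, covers all contrasts at once. Let $d\ge2$ and let $\Omega_\ve$ be a flat plate of size $\ve$ and thickness $2\ve\delta$. For $m\ge2$ we prove
\begin{equation}\label{eq:new}
\dJ=\operatorname{sgn}(\kappa-1)\frac\alpha2\,\ve^d\,(\Q_0+\Q_1)E\cdot E+O\big(\ve^d\mu\,(\ve+\delta)\big),
\end{equation}
with a constant independent of $\kappa$. For $m=1$ the factor $\ve+\delta$ becomes $\ve\log(1/\ve)+\delta$. Here $\mu\asymp\min\{1,\delta|\kappa-1|/\min(1,\kappa)\}$ is the size of the leading tensor $\Q_0$, and $\Q_1=O(\mu\delta\log(1/\delta))$. Both tensors are computed from one equation of order one on the mid-surface, whatever $m$ is. The relative error $\delta$ is optimal for every contrast, because the shape of the rim affects $\dJ$ at this order (Proposition \ref{pr:opt}).

For the strip of \cite{ABSM} we have $\delta=\ve$, and we obtain the following. For generic $E$, the main term of \eqref{eq:old} is asymptotic to $\dJ$ if and only if $\ve\ll\kappa\ll1/\ve$. For fixed $\kappa$,
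\begin{equation}\label{eq:fixed}
\dJ=2\ve^3\alpha(\kappa-1)\M E\cdot E-\frac{4\alpha}\pi(\kappa-1)^2\,\ve^4\log\frac1\ve\ \mathbb B\M E\cdot\M E+O(\ve^4),
\end{equation}
with the explicit tensor $\mathbb B$ of \eqref{eq:Bplane}. For $\kappa\le\ve^2$, with $c_m=m4^{-m}\binom{2m}m$,
\begin{equation}\label{eq:crack}
\dJ=-\frac\alpha4\Big(\frac\pi{c_m}\,\ve^2+\frac m{c_m^2}\,\ve^3\log\frac1\ve\Big)\big(\partial_n^mu(y)\big)^2+O(\ve^3).
\end{equation}

Most earlier work concerns the conductivity equation, that is, $m=1$. Thin inclusions of fixed contrast were treated in \cite{BFV,CV}, and degenerating contrasts within the perturbative regime in \cite{CO}. Uniformity in the contrast was proved by Nguyen and Vogelius \cite{NV} for small inclusions of fixed shape. The closest results are those of Dapogny and Vogelius \cite{DV} and of Charnley and Vogelius \cite{ChV}, who justify a reduced model for thin planar inclusions, around closed and open curves respectively, uniformly in the conductivity. Our mid-surface problem plays the role of their model. In the plane it is an equation of Prandtl type, as is familiar for thin elastic inclusions \cite{Sh}. A related transition for small Robin patches is studied in \cite{BDM}. For higher order operators, inclusions of fixed shape are treated in \cite{ANV}. The topological gradient of a crack was computed in \cite{AHM} for $m=1$ and in \cite{AD} for $m=2$. For $m=1$ and extreme contrast, logarithmic thickness corrections are classical in conformal mapping. To our knowledge, uniformity in the contrast for thin inclusions is new when $m\ge2$, and the uniform second term with optimal remainder is new for all $m$.

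We bound the energy from both sides by variational principles of Hashin--Shtrikman type \cite{HS}; energy methods are also the basis of \cite{CV,DV}. There are two difficulties. The first is the singularity at the rim. We control it, uniformly in $\kappa$, by comparing a solution with its translates, an idea taken from Savar\'e \cite{Sa} (see \cite{BN} for fractional operators). The second is that for $m\geq 2$ all of $u,\dots,\partial_n^{m-1}u$ may jump across a very soft layer. Lemma \ref{le:layer} provides test fields whose values across the layer depend \emph{locally} on their values on the mid-surface. This is why only the highest jump appears in the result.

Section \ref{sec:not} fixes the notation. Section \ref{sec:as} contains the basic estimates, and Section \ref{sec:tensor} the expansion of the polarization tensor. The main theorem is proved in Section \ref{sec:top} and is made explicit for the planar strip in Section \ref{sec:plane}.

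\section{Notation and main assumptions}\label{sec:not}

Let $d\ge2$, $m\ge1$ and $\alpha>0$. We choose coordinates $x=(x',t)\in\R^{d-1}\times\R$ with $y=0$ and $n=e_d$. The dual variable is $\xi=(k,z)$, and $\cB_R$ is the ball $|x|<R$.

\begin{assumption}[Domains]\label{as:dom}
$\Omega$ is bounded and open, and contains $\cB_{r_1}$. The set $\Sigma\subset\R^{d-1}$ is bounded, open, and star-shaped with respect to every point of a ball $|x'|\le r_0$; in particular it is Lipschitz. We put $\omega_0=\Sigma\times(-\delta,\delta)$. The inclusion is $\Omega_\ve=\ve\omega$, where $\omega$ is any measurable set with
\[
(1+\Lambda\delta)^{-1}\omega_0\subset\omega\subset(1+\Lambda\delta)\omega_0,
\]
and $\Lambda\ge1$ is fixed.
\end{assumption}

The strip of \cite{ABSM}, with its round caps, corresponds to $\Sigma=(-1,1)$, $\delta=\ve$, $\Lambda=1$.

\begin{assumption}[Functions]\label{as:fun}
We normalize $\|f\|_{L^\infty(\Omega)}\le1$. The functions $v$ and $1/v$ are positive and bounded, and $v=1$ in $\cB_{r_1}$. For $\kappa\in(0,\infty)$, $\kappa\ne1$, we set $v_\ve=\kappa$ in $\Omega_\ve$ and $v_\ve=v$ elsewhere.
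\end{assumption}

\noindent\textbf{Constants.} Always $0<\ve,\delta\le\ve_0$. Unless stated otherwise, $\ve_0$, $c$, $C$ and the constants in $O(\cdot)$ depend only on $d,m,\alpha,|\Omega|,r_1,\Sigma,\Lambda$ and a fixed mollifier. They do not depend on $\kappa$ or $v$. Thus $v$ may equal $\kappa$ on a set away from $y$, as in \cite{ABSM}. We put $\ve_*=\ve$ if $m\ge2$, and $\ve_*=\ve\log(1/\ve)$ if $m=1$.

\smallskip
\noindent\textbf{Tensors and function spaces.} $Y$ is the space of symmetric tensors of order $m$, and $\nu=n^{\otimes m}$. In Fourier variables $Y$ is complexified, and the dot product is extended bilinearly. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for $L^2$ norms and inner products, extending functions by zero. A hat is the unitary Fourier transform in $x'$. A Fourier multiplier and its symbol carry the same name. The indicator functions of $\{|t|<\delta\}$ and $\Sigma$ are $\chi$ and $\theta$, and
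\[
\eta=\delta|k|.
\]

\noindent\textbf{Parameters.} Let $\G(\xi)$ be the orthogonal projection of $Y$ onto $\xi^{\otimes m}$. The operator $\G$ projects $L^2(\R^d;Y)$ onto the closure of $\nabla^mC_c^\infty$. Hence $\G p=\nabla^mW$ for some $W\in H^m_{\rm loc}$. To treat soft and stiff inclusions together we set
\[
(T,s,\varsigma)=\Big(I-\G,\frac\kappa{1-\kappa},-1\Big)\ \text{ if }\kappa<1,\qquad
(T,s,\varsigma)=\Big(\G,\frac1{\kappa-1},1\Big)\ \text{ if }\kappa>1,
\]
\[
\lambda=\frac s{2\delta},\qquad \mu=\frac\delta{s+\delta},\qquad\text{so that}\quad \frac\delta{1+s}\le\mu\le\frac1{1+\lambda}\le2\mu.
\]
Let $\Pi=T(n)$ and $P=I-\Pi$. As $|z|\to\infty$ we have $T(k,z)=\Pi+T_1(k)/z+O(|k|^2/z^2)$, with $T_1$ linear in $k$. Define
\[
L(k)=iT_1(k),\qquad B(k)=\frac1{2\pi}\lim_{R\to\infty}\int_{-R}^R\big(T(k,z)-\Pi\big)\,dz,\qquad A(k)=PB(k)P.
\]
These symbols are positively homogeneous of degree one. Since $PTP=(TP)^*(TP)=O(z^{-2})$, we have $PLP=0$ and $A\ge0$. If $\kappa<1$, then
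\begin{equation}\label{eq:Asoft}
P=\nu\otimes\nu,\qquad A(k)=c_m|k|P,\qquad c_m=\frac1{2\pi}\int_\R\Big(1-\frac{z^{2m}}{(1+z^2)^m}\Big)dz=\frac m{4^m}\binom{2m}m.
\end{equation}

\noindent\textbf{Sets and cut-offs.} Put $\beta=1+\delta\max(\Lambda,4/r_0)<2$ and $\omega_\pm=\beta^{\pm1}\omega_0$. Then $\omega_-\subset\omega\subset\omega_+$ and $|\omega_+\setminus\omega_-|\le C\delta^2$. The $2\delta$-neighborhoods of $\beta^{-1}\Sigma$ and of $\Sigma$ lie in $\Sigma$ and in $\beta\Sigma$, respectively. Fix $R_0$ with $2\Sigma\times(-1,1)\subset\cB_{R_0/2}$, and write $\cB=\cB_{R_0}$.

Let $\zeta$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Let $\cA_R=\cB_R\setminus\cB_{R/2}$. For $w\in H^m(\cB_R)$ put $\cC_Rw=\zeta(|x|/R)(w-\pi_w)$, where $\pi_w$ is the $L^2(\cA_R)$ projection of $w$ onto the polynomials of degree less than $m$. By Poincar\'e's inequality and scaling,
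\begin{equation}\label{eq:cut}
\nabla^m\cC_Rw=\nabla^mw\ \text{ in }\cB_{R/2},\qquad\|\nabla^m\cC_Rw\|_{L^2(\cA_R)}\le C\|\nabla^mw\|_{L^2(\cA_R)}.
\end{equation}

\section{Asymptotic analysis}\label{sec:as}

In this section and the next, $E\in Y$ is arbitrary with $|E|\le1$.

\subsection{The problem in the whole space}
For a bounded measurable set $D$ define
\[
\|p\|_s^2=s\|p\|^2+\|Tp\|^2,\qquad\cL_E(p)=2\int E\cdot p-\|p\|_s^2,\qquad q(D;E)=\max_{p\in L^2(D;Y)}\cL_E(p).
\]
The quadratic form $q(D;\cdot)$ is, up to normalization, the polarization tensor of $D$. It increases with $D$, and $q(\tau D;E)=\tau^dq(D;E)$ for $\tau>0$. If $T\sigma=\sigma$, then $\int E\cdot p=\ip{E-\sigma}p+\ip\sigma{Tp}$, and therefore
\begin{equation}\label{eq:dual}
q(D;E)\le\|\sigma\|^2+s^{-1}\|E-\sigma\|^2_{L^2(D)}.
\end{equation}

\begin{lemma}\label{le:loc}
Let $p\in L^2(\omega_+;Y)$. Let $\sigma\in L^2(\cB;Y)$ be an $m$-th gradient if $\kappa>1$, and satisfy $(\nabla\cdot)^m\sigma=0$ in $\cB$ if $\kappa<1$. Then
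\begin{equation}\label{eq:loc}
|\ip p\sigma|\le C\|Tp\|\,\|\sigma\|_{L^2(\cB)},\qquad|\ip p\sigma|\le C\mu^{1/2}\|p\|_s\|\sigma\|_{L^\infty(\cB)}.
\end{equation}
In particular $q(\omega_+;E)\le C\mu$. Moreover,
\begin{equation}\label{eq:decay}
\int_{\R^d}|x|\,|Tp|^2\,dx\le C\|Tp\|^2.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa>1$ and $\sigma=\nabla^mw$, then $\ip p\sigma=\ip{Tp}{\nabla^m\cC_{R_0}w}$. If $\kappa<1$, write $p=Tp+\nabla^mW$. Since $\nabla^mW=-Tp$ outside $\omega_+$, \eqref{eq:cut} gives $\|p-\nabla^m\cC_{R_0}W\|\le C\|Tp\|$, while $\ip{\nabla^m\cC_{R_0}W}\sigma=0$. In both cases the first inequality follows. The second follows from the first, from $|\omega_+|\le C\delta$, and from
\[
\min\{\|Tp\|^2,\delta\|p\|^2\}\le\mu\|Tp\|^2+(1-\mu)\delta\|p\|^2=\mu\|p\|_s^2.
\]
The choice $\sigma=E$ bounds $q$.

Let $\phi\in L^2$ be supported in $|x|\ge R\ge2R_0$. The kernel of $T$ is $O(|x|^{-d})$ away from the origin, so $|T\phi|\le CR^{-d/2}\|\phi\|$ in $\cB$. We apply \eqref{eq:loc} to $\sigma=T\phi$ and find by duality that $\int_{|x|>R}|Tp|^2\le CR^{-d}\|Tp\|^2$. As $d\ge2$, integration in $R$ gives \eqref{eq:decay}.
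\end{proof}

\subsection{The operator $T$ in a thin layer}
At a fixed frequency $k\ne0$, $T$ acts as an orthogonal projection $T_k$ of $L^2(\R_t;Y)$. For $a\in PY$ put
\[
[a]=\big(|k|\,A(k)a\cdot\bar a\big)^{1/2}\le C|k||a|.
\]
We use this seminorm because $A(k)$ is not invertible on $PY$ when $\kappa>1$ and $d\ge3$.

\begin{lemma}\label{le:ker}
We have $T_kp=\Pi p+K_k*p$, where $K_k(0^\pm)=B(k)\pm\frac12L(k)$. For $t\ne0$, $j=0,1$ and $a\in PY$,
\begin{equation}\label{eq:ker}
|K_k^{(j)}(t)|\le C|k|^{j+1}e^{-|k||t|/2},\qquad|K_k^{(j)}(t)a|\le C|k|^j[a]\,e^{-|k||t|/2}.
\end{equation}
In particular $|B(k)a|+|L(k)a|\le C[a]$. The function $K_ka$ is in the range of $T_k$. For $p_0=\chi a/(2\delta)$,
\begin{equation}\label{eq:p0}
\|T_kp_0\|^2\le A(k)a\cdot\bar a,\qquad\|T_kp_0\|^2=A(k)a\cdot\bar a-\frac\delta3|L(k)a|^2+O(\delta\eta[a]^2).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $|k|=1$, so that $\eta=\delta$. The rational function $T(k,z)-\Pi$ vanishes at infinity and has poles only at $\pm i$, of order at most $m$. On each half-line its inverse Fourier transform $K_k$ is therefore $e^{-|t|}$ times a polynomial of degree less than $m$. Its jump at $0$ is $iT_1(k)$, and the mean of its two limits is $B(k)$. These functions form a fixed finite-dimensional space. Since $\Pi a=0$, the transform of $K_ka$ is $T(k,z)a$. Thus $K_ka$ is in the range of $T_k$, and $\|K_ka\|=[a]$. Equivalence of norms gives \eqref{eq:ker}.

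Next,
\[
A(k)a\cdot\bar a-\|T_kp_0\|^2=\frac1{2\pi}\int_\R|T(k,z)a|^2\Big(1-\frac{\sin^2\delta z}{(\delta z)^2}\Big)dz\ge0.
\]
Here $(1+z^2)^m|T(k,z)a|^2$ is a polynomial of degree at most $2m-2$. Its coefficients are $O([a]^2)$, and that of $z^{2m-2}$ is $|L(k)a|^2$. So the even part of $|T(k,z)a|^2$ is $|L(k)a|^2z^{-2}+O([a]^2z^{-2}(1+z^2)^{-1})$. We conclude using $1-z^{-2}\sin^2z\le z^2$ and $\int_\R(z^2-\sin^2z)z^{-4}dz=2\pi/3$.
\end{proof}

The next lemma allows us to prescribe the component $\Pi\sigma$ of a test field inside the layer. Its essential feature is that the $\cN_j$ are polynomials, and so are symbols of local operators.

\begin{lemma}\label{le:layer}
There are linear maps $\cE_k$ from $L^\infty((-\delta,\delta);\Pi Y)$ to the range of $T_k$ with the following properties.
\begin{enumerate}
\item[(i)] $\Pi\cE_k\phi=\phi$ for $|t|<\delta$, and $\|\cE_k\phi-\chi\phi\|^2\le C\delta\eta(1+\eta)^{2m}\|\phi\|_\infty^2$.
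\item[(ii)] For constants $a\in PY$ and $\psi\in\Pi Y$, the field $\sigma=K_ka+\cE_k(\psi-\Pi K_ka)$ satisfies
\[
\sigma(t)=\sum_{j=0}^mt^j\cN_j(k)\big(A(k)a+\psi\big)\qquad\text{for }|t|<\delta.
\]
Here $\cN_0=I$, and the entries of $\cN_j$ are homogeneous polynomials of degree $j$ that depend only on $d,m,\varsigma$.
\end{enumerate}
The maps are measurable in $k$, and $\overline{\cE_k\phi}=\cE_{-k}\bar\phi$, so they produce real fields from real data.
\end{lemma}

The proof is in Appendix \ref{app}.

\subsection{The problem on the mid-surface}
Let $\mathcal H(\Sigma)$ be the Hilbert space of all $g\in L^2(\Sigma;PY)$ with $\ip{Ag}g:=\int A(k)\hat g\cdot\bar{\hat g}\,dk<\infty$. From now on $g$ denotes the maximizer in
\begin{equation}\label{eq:F}
F_\lambda(E)=\max_{g\in\mathcal H(\Sigma)}\Big\{2\int E\cdot g-\lambda\|g\|^2-\ip{Ag}g\Big\}.
\end{equation}
It depends linearly on $E$ and satisfies
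\begin{equation}\label{eq:g}
\lambda g+Ag=PE\ \text{ in }\Sigma,\qquad F_\lambda(E)=\int E\cdot g=\lambda\|g\|^2+\ip{Ag}g.
\end{equation}
Substituting $G=\lambda g$ in \eqref{eq:F}, we also have
\begin{equation}\label{eq:mono}
\lambda F_\lambda(E)=|\Sigma||PE|^2-\min_{G\in\mathcal H(\Sigma)}\big\{\|PE-G\|^2_{L^2(\Sigma)}+\lambda^{-1}\ip{AG}G\big\}.
\end{equation}
Hence $\lambda F_\lambda(E)$ is nondecreasing in $\lambda$ and tends to $|\Sigma||PE|^2$ as $\lambda\to\infty$.

\begin{lemma}\label{le:besov}
We have $c\mu|PE|^2\le F_\lambda(E)\le C\mu$. The function $e(k)=\lambda|\hat g|^2+A(k)\hat g\cdot\bar{\hat g}+\mu|\hat\theta|^2$ satisfies
\begin{equation}\label{eq:besov}
\int e\,dk\le C\mu,\qquad\int\min(\eta^{3/2},1)\,e\,dk\le C\mu\delta,\qquad\int\min(\eta,1)\,e\,dk\le C\mu\delta\log\frac1\delta.
\end{equation}
\end{lemma}

\begin{proof}
For the lower bound, test \eqref{eq:F} with multiples of $\phi\,PE$, where $\phi\in C_c^\infty(\Sigma)$ is fixed and $\int\phi=1$. For the upper bound, take $p=\chi g/(2\delta)$. Then $\|p\|_s^2\le F_\lambda$ by \eqref{eq:p0}, and \eqref{eq:loc} gives $F_\lambda\le C(\mu F_\lambda)^{1/2}$.

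Let $h\in\R^{d-1}$, $|h|\le1$, and $\tau=1+|h|/r_0$. Both $\Sigma$ and $\Sigma+h$ lie in $\tau\Sigma$. By scaling, the maximum in \eqref{eq:F} over $\mathcal H(\tau\Sigma)$ is $\tau^dF_{\tau\lambda}\le\tau^dF_\lambda$. The functions $g$ and $g(\cdot-h)$ are competitors for it, and both have value $F_\lambda$. Their squared distances to the maximizer, in the norm $(\lambda\|\cdot\|^2+\ip{A\,\cdot}\cdot)^{1/2}$, are therefore at most $(\tau^d-1)F_\lambda\le C\mu|h|$. Also $\|\theta-\theta(\cdot-h)\|^2\le C|h|$. Thus
\[
\int|e^{ik\cdot h}-1|^2e(k)\,dk\le C\mu|h|.
\]
Averaging over $|h|\le1/R$ gives $\int_{|k|>R}e\le C\mu/R$ for $R\ge1$. Together with $\int e=F_\lambda+\mu|\Sigma|$, this yields \eqref{eq:besov} by integration in $R$.
\end{proof}

\section{Definition and properties of the $2m$-order tensors}\label{sec:tensor}

Fix an even, smooth $\rho\ge0$ with integral one, supported in the open unit ball of $\R^{d-1}$. Let $\rho_\delta=\delta^{1-d}\rho(\cdot/\delta)$, and let $r=r(k)$ be the symbol of convolution with $\rho_\delta$. It is real, and
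\begin{equation}\label{eq:r}
0\le1-r^2\le C\min(\eta^2,1),\qquad|r|\le C_j(1+\eta)^{-j}\quad\text{for all }j.
\end{equation}

\begin{definition}\label{de:Q}
Put $g_\delta=\rho_\delta*g$, $\theta_\delta=\rho_\delta*\theta$, $U=\Pi Bg_\delta$ and $b=\Pi E/(1+s)$. The symmetric tensors $\Q_0,\Q_1$ of order $2m$ are defined by
\begin{align*}
\Q_0E\cdot E&=F_\lambda(E)+\frac{2\delta|\Sigma|}{1+s}|\Pi E|^2,\\
\Q_1E\cdot E&=\frac\delta2\|Lg_\delta\|^2+2\delta\int_\Sigma\big(|U|^2-2b\cdot U\big)\,dx'-4\delta^2\ip{B(\theta_\delta b)}{\theta_\delta b}.
\end{align*}
\end{definition}

At each frequency $k$ we write
\[
a=\hat g_\delta,\qquad\ell=L(k)a\in\Pi Y,\qquad M=[a]+|\widehat{\theta U}|,\qquad N=|b||\hat\theta|.
\]
All errors will be measured against the density
\[
\fn(k)=\eta^{3/2}\lambda|a|^2+\delta(\eta^{1/2}+s)M^2+\delta(1+s)\min(\eta^{3/2},1)N^2.
\]

\begin{lemma}\label{le:size}
We have $\int\fn\,dk\le C\mu\delta$, and
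\begin{equation}\label{eq:size}
c\mu|PE|^2\le\Q_0E\cdot E\le C\mu,\qquad|\Q_1E\cdot E|\le C\mu\delta\log(1/\delta).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{le:ker},
\begin{equation}\label{eq:U}
|\ell|^2+|\hat U|^2\le C[a]^2\le Cr^2e\min\{|k|,|k|^2/\lambda\}.
\end{equation}
Multiplication by the indicator function of a bounded Lipschitz domain is bounded on $H^{1/4}(\R^{d-1})$; see \cite[Section 1.4.4]{Gr}. Using this, \eqref{eq:U}, \eqref{eq:r} and \eqref{eq:besov}, we get
\[
\delta\int\eta^{1/2}M^2\le C\delta^{3/2}\int(1+|k|^{1/2})[a]^2\le C\int(\delta^{3/2}+\eta^{3/2})r^2e\le C\mu\delta.
\]
Since $s=2\delta\lambda$, we also have $\delta s\int M^2\le C\delta s\int[a]^2\le C\int\eta^2r^2e\le C\mu\delta$. The other two terms of $\fn$ are at most $C\min(\eta^{3/2},1)e$, because $\delta(1+s)|b|^2\le\mu$.

The bounds on $\Q_0$ follow from Lemma \ref{le:besov}. By \eqref{eq:U}, $|\hat U|^2\le C\mu(1+|k|)^2r^2e$, so $|\hat U||\hat\theta|\le C(1+|k|)|r|e$. Hence every term of $\Q_1E\cdot E$ is bounded by $C\int(\delta+\eta)|r|e$, and \eqref{eq:besov} applies.
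\end{proof}

We now evaluate $\cL_E$ on the test field
\[
p_E=\chi\,\rho_\delta*\Big(\frac{g_\delta}{2\delta}+V-\frac t{2\delta}Lg_\delta\Big),\qquad V=\theta(b-U).
\]
It depends linearly on $E$ and vanishes outside $\omega_+$.

\begin{lemma}\label{le:lower}
We have $\cL_E(p_E)=(\Q_0+\Q_1)E\cdot E+O(\mu\delta)$. If $\kappa<1$, then $\delta\|p_E\|^2\le C\mu^2$.
\end{lemma}

\begin{proof}
Write $\hat p_E=r\tilde p$, where $\tilde p=p_0+p_1+p_2$ and
\[
p_0=\frac{\chi a}{2\delta},\qquad p_1=-\chi\Big(\widehat{\theta U}+\frac t{2\delta}\ell\Big),\qquad p_2=\chi\hat\theta b.
\]
The fields $p_1,p_2$ take values in $\Pi Y$. Lemma \ref{le:ker} gives, for $|t|<\delta$,
\begin{equation}\label{eq:inside}
T_kp_0=Aa+\hat U+\frac t{2\delta}\ell+O(\eta M),\qquad T_kp_1=p_1+O(\eta M).
\end{equation}
Since $\operatorname{sgn}(t-t')$ has zero mean over $(-\delta,\delta)^2$, it also gives
\begin{equation}\label{eq:p2}
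\ip{K_k*p_2}{p_2}=4\delta^2|\hat\theta|^2Bb\cdot b+O(\delta\eta^2N^2).
\end{equation}
We combine these with \eqref{eq:p0} and $\int_{-\delta}^\delta(t/2\delta)^2dt=\delta/6$. The coefficient of $\delta|\ell|^2$ in $\ip{T_k\tilde p}{\tilde p}$ is $-\frac13-\frac26+\frac16=-\frac12$, and we obtain
\begin{align*}
s\|\tilde p\|^2+\|T_k\tilde p\|^2={}&\Big\{\lambda|a|^2+Aa\cdot\bar a-\frac\delta2|\ell|^2+4\delta\operatorname{Re}\hat U\cdot\bar{\hat V}+2\delta(1+s)|\hat V|^2\Big\}\\
&+4\delta^2|\hat\theta|^2Bb\cdot b+O\big(\delta(s+\eta)M^2+\delta\eta MN+\delta\eta^2N^2\big).
\end{align*}
Multiply by $r^2$. The error becomes $O(\fn)$, because $\eta MN\le\eta^{1/2}M^2+\eta^{3/2}N^2$. The braces are at most $C(\lambda|a|^2+\delta\eta^{-1}M^2+\delta(1+s)(M^2+N^2))$ in modulus. By \eqref{eq:r}, dropping the factor $r^2$ in front of them also costs $O(\fn)$.

Now integrate in $k$. By \eqref{eq:g}, \eqref{eq:besov} and \eqref{eq:r}, $\int(\lambda|a|^2+Aa\cdot\bar a)=F_\lambda+O(\mu\delta)$. Moreover $\int E\cdot p_E=F_\lambda+2\delta(1+s)\int b\cdot V$. Therefore
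\[
\cL_E(p_E)=F_\lambda+\frac\delta2\|Lg_\delta\|^2+2\delta\int_\Sigma\big((1+s)|b|^2-2b\cdot U+(1-s)|U|^2\big)-4\delta^2\ip{B(\theta_\delta b)}{\theta_\delta b}+O(\mu\delta).
\]
As $\delta s\|U\|^2\le C\int\fn$, the first claim follows.

If $\kappa<1$, then \eqref{eq:Asoft} and the fractional Poincar\'e inequality give $(\lambda+c)\|g\|^2\le F_\lambda$, so $\|g\|\le C\mu$. Since $\|U\|+\|Lg_\delta\|\le C\|g\|/\delta$, we get $\delta\|p_E\|^2\le C(\|g\|^2+\delta^2|b|^2)\le C\mu^2$.
\end{proof}

\begin{proposition}\label{pr:model}
We have $q(\omega;E)=(\Q_0+\Q_1)E\cdot E+O(\mu\delta)$.
\end{proposition}

\begin{proof}
By monotonicity, scaling and Lemma \ref{le:loc}, the values of $q$ on $\omega_-$, $\omega$ and $\omega_+$ differ by $O(\mu\delta)$. In view of Lemma \ref{le:lower}, it suffices to prove
\begin{equation}\label{eq:gap}
q(\omega_+;E)-\cL_E(p_E)\le C\mu\delta,
\end{equation}
or the same with $\omega_-$. The left-hand side of \eqref{eq:gap} is a nonnegative quadratic form in $E$. So we may treat $E\in PY$ and $E\in\Pi Y$ separately. We write $p=p_E$.

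\smallskip
\emph{The case $E\in PY$.} Here $b=0$. Let $\psi$ be the Fourier transform of $(1-\theta)U$, so that $|\psi|\le CM$. Define $\sigma$ by
\[
\hat\sigma=r\tilde\sigma,\qquad\tilde\sigma=K_ka+\cE_k\phi,\qquad\phi=\psi-\Pi K_ka.
\]
Then $T\sigma=\sigma$, and hence $\|\sigma\|^2=\|\sigma-Tp\|^2+2\ip\sigma p-\|Tp\|^2$. By \eqref{eq:dual},
\begin{equation}\label{eq:four}
q(\omega_-;E)-\cL_E(p)\le\|\sigma-Tp\|^2+2\ip\sigma p+s\|p\|^2+s^{-1}\|E-\sigma\|^2_{L^2(\omega_-)}-2F_\lambda.
\end{equation}

\emph{Estimate of $\sigma-Tp$.} For $|t|<\delta$, both $T_k\tilde p$ and $K_ka+\phi=PK_ka+\psi$ equal $Aa+\psi+O(\eta M)$. This follows from \eqref{eq:inside}, \eqref{eq:ker} and $P\ell=0$. For $|t|>\delta$, \eqref{eq:ker} gives $|T_k\tilde p-K_ka|\le C\eta Me^{-|k|(|t|-\delta)/2}$. With Lemma \ref{le:layer}(i) we get $\|\tilde\sigma-T_k\tilde p\|^2\le C\delta\eta(1+\eta)^{2m}M^2$. Thus $\|\sigma-Tp\|^2\le C\int\fn$.

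\emph{Estimate of $\ip\sigma p$.} By Lemma \ref{le:layer}(ii), the mean of $P\tilde\sigma$ over $|t|<\delta$ is $Aa+\Xi$ with $|\Xi|\le C\eta^2(1+\eta)^mM$, since the term linear in $t$ has mean zero. If $a'\in PY$ and $A(k)a'=0$, then $T(k,z)a'=0$ for all $z$, and so $a'\cdot\tilde\sigma=0$. Hence $\Xi$ lies in the range of $A(k)$. By rotation invariance, the nonzero eigenvalues of $A(k)$ are at least $c|k|$. It follows that $|\Xi\cdot\bar a|\le C|\Xi|[a]/|k|$, and
\[
r^2\ip{\tilde\sigma}{\tilde p}=r^2\big(Aa\cdot\bar a+\Xi\cdot\bar a-2\delta\psi\cdot\overline{\widehat{\theta U}}\big)=r^2Aa\cdot\bar a-2\delta\psi\cdot\overline{\widehat{\theta U}}+O(\fn).
\]
The middle term on the right has integral zero, because $\theta(1-\theta)=0$. Thus $\ip\sigma p\le\ip{Ag}g+C\mu\delta$.

\emph{Estimate of the remaining terms.} Directly, $s\|p\|^2\le\lambda\|g\|^2+C\int\fn$. By \eqref{eq:g}, in the open set $\beta^{-1}\Sigma$ we have
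\[
\rho_\delta*\big(Ag_\delta+(1-\theta)U\big)=E-\lambda\rho_\delta*g_\delta.
\]
For $j\ge1$, $\cN_j$ is a differential operator that annihilates constants. Lemma \ref{le:layer}(ii) therefore gives
\[
E-\sigma=\lambda\sum_{j=0}^mt^j\cN_j(\rho_\delta*g_\delta)\qquad\text{in }\omega_-.
\]
We integrate the square of the right-hand side over the whole layer $|t|<\delta$. The term linear in $t$ drops out again, and
\[
s^{-1}\|E-\sigma\|^2_{L^2(\omega_-)}\le\lambda\int r^2|a|^2\big(1+C\eta^2(1+\eta)^{2m}\big)dk\le\lambda\|g\|^2+C\int\fn.
\]
Inserting these estimates into \eqref{eq:four} and using \eqref{eq:g}, we bound its right-hand side by $C\mu\delta$.

\smallskip
\emph{The case $E\in\Pi Y$, $s\ge\delta$.} Here $g=0$ and $p=\chi\theta_\delta b$. Taking $\sigma=Tp$ in \eqref{eq:dual} gives
\begin{equation}\label{eq:res}
q(\omega_+;E)-\cL_E(p)\le s^{-1}\|E-sp-Tp\|^2_{L^2(\omega_+)}=s^{-1}\|(1-\chi\theta_\delta)E-(T-\Pi)p\|^2_{L^2(\omega_+)}.
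\end{equation}
The function $1-\chi\theta_\delta$ is bounded and vanishes in $\omega_-$. The transform of $(T-\Pi)p$ is $O(\eta|r||\hat\theta|)$ for every $t$, and $\int\eta^2r^2|\hat\theta|^2\le C\delta$ by \eqref{eq:besov}. So \eqref{eq:res} is at most $C\delta^2/s\le C\mu\delta$.

\smallskip
\emph{The case $E\in\Pi Y$, $s<\delta$.} Now $\mu>\frac12$. Let $\hat\sigma=\cE_k(r\hat\theta E)$. Lemma \ref{le:layer}, with $a=0$, shows that $\|\sigma\|^2\le C\delta$ and that $\sigma=E$ in $\omega_-$. Thus $q(\omega_-;E)\le C\delta$. Finally $\cL_E(p)\ge2\int E\cdot p-(1+s)\|p\|^2\ge0$.
\end{proof}

\section{Topological gradient}\label{sec:top}

From now on $E=\nabla^mu(y)$ and $H(x)=\nabla^mu(\ve x)$. We have $\|u\|_{L^2(\Omega)}\le\|f\|_{L^2(\Omega)}$, and $u+\alpha(-\Delta)^mu=f$ in $\cB_{r_1}$. The interior $L^p$ estimates \cite[Chapter 2]{GGS} bound $u$ in $W^{2m,p}(\cB_{r_1/2})$ for every $p<\infty$, independently of $v$. So $\nabla^mu$ is Lipschitz near $y$ if $m\ge2$. If $m=1$, then $\Delta u$ is bounded and $\nabla u$ is log-Lipschitz. Hence
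\begin{equation}\label{eq:reg}
|u(\ve x)|+|E|\le C,\qquad|H(x)-E|\le C\ve_*\qquad(x\in\cB).
\end{equation}
By homogeneity, the results above apply to this $E$.

For $w\in H^m_0(\ve^{-1}\Omega)$ let $\mathfrak a(w)=\int v(\ve x)|\nabla^mw|^2+\alpha^{-1}\ve^{2m}\int w^2$. Define a self-adjoint operator $\mathcal G$ on $L^2(\omega;Y)$ by
\begin{equation}\label{eq:cG}
\ip{\mathcal Gp}p=\max_w\big\{2\ip p{\nabla^mw}-\mathfrak a(w)\big\}.
\end{equation}
Then $0\le\mathcal G\le I$. Put $\mathcal T=I-\mathcal G$ if $\kappa<1$, and $\mathcal T=\mathcal G$ if $\kappa>1$.

\begin{lemma}\label{le:comp}
We have
\begin{equation}\label{eq:I}
\mathcal I:=\frac{2\varsigma}{\alpha\ve^d}\,\dJ=\max_{p\in L^2(\omega;Y)}\big\{2\ip Hp-s\|p\|^2-\ip{\mathcal Tp}p\big\}.
\end{equation}
With $R=r_1/\ve$, for all $p\in L^2(\omega;Y)$ and $w\in H^m(\cB_R)$,
\begin{gather}
2\ip p{\nabla^mw}-\|\nabla^mw\|^2_{L^2(\cB_R)}\le\|\G p\|^2+C\ve\|Tp\|^2,\label{eq:neu}\\
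-C\ve\|Tp\|^2-C\ve^2\delta^2\|\G p\|^2\le\ip{\mathcal Gp}p-\|\G p\|^2\le C\ve\|Tp\|^2.\label{eq:dir}
\end{gather}
\end{lemma}

\begin{proof}
Write a competitor as $u+\ve^mw(\cdot/\ve)$. Since $u$ minimizes $\mathcal J(\cdot\,;v)$,
\[
\varsigma\mathcal I=\min_w\Big\{\mathfrak a(w)+(\kappa-1)\int_\omega|H+\nabla^mw|^2\Big\}.
\]
For the minimizer put $p=(\kappa-1)(H+\nabla^mw)$ in $\omega$. The Euler equation gives $\nabla^mw=-\mathcal Gp$ in $\omega$ and $\mathfrak a(w)=-\ip p{\nabla^mw}$. So the minimum is $\ip Hp$, and $H=((\kappa-1)^{-1}+\mathcal G)p=\varsigma(s+\mathcal T)p$. Thus $\mathcal I=\ip{(s+\mathcal T)^{-1}H}H$, which is \eqref{eq:I}.

Outside $\omega$ we have $|\G p|=|Tp|$. By \eqref{eq:decay}, $\|\G p\|^2_{L^2(\cA_R)}\le C\ve\|Tp\|^2$. Hence
\[
\ip p{\nabla^mw}=\ip{\G p}{\nabla^m\cC_Rw}\le\|\G p\|\|\nabla^mw\|_{L^2(\cB_{R/2})}+C\ve^{1/2}\|Tp\|\|\nabla^mw\|_{L^2(\cA_R)}.
\]
This proves \eqref{eq:neu} and the upper bound in \eqref{eq:dir}.

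For the lower bound, test \eqref{eq:cG} with $w=\cC_RW$, where $\nabla^mW=\G p$. Then $\ip p{\nabla^mw}=\|\G p\|^2$ and $\|\nabla^mw\|^2\le\|\G p\|^2+C\ve\|Tp\|^2$. We iterate Hardy's inequality $\|t^j\phi\|\le2\|t^{j+1}\partial_t\phi\|$. Since $|t|\le2\delta$ in $\omega$ and $\ve|t|\le r_1$ in $\cB_R$, we find
\[
\ve^{2m}\|w\|^2\le C\int(\ve t)^{2m}|\nabla^mw|^2\le C\ve^2\delta^2\|\G p\|^2+C\ve\int|x||Tp|^2.
\]
We conclude by \eqref{eq:decay}.
\end{proof}

\begin{theorem}\label{th:main}
Let $d\ge2$ and $m\ge1$, and let Assumptions \ref{as:dom} and \ref{as:fun} hold. There are $C$ and $\ve_0>0$, independent of $\kappa$, $v$, $f$ and $\omega$, such that for all $\ve,\delta\in(0,\ve_0]$,
\begin{equation}\label{eq:main}
\boxed{\Big|\mathcal J(u_\ve;v_\ve)-\mathcal J(u;v)-\frac{\varsigma\alpha}2\,\ve^d(\Q_0+\Q_1)\nabla^mu(y)\cdot\nabla^mu(y)\Big|\le C\ve^d\mu\,(\ve_*+\delta).}
\end{equation}
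The tensors $\Q_0,\Q_1$ are those of Definition \ref{de:Q}, and their sizes are given by \eqref{eq:size}.
\end{theorem}

\begin{proof}
Write $q=q(\omega;E)\le C\mu$. By Proposition \ref{pr:model} it suffices to show $|\mathcal I-q|\le C\mu(\ve_*+\delta)$. We use repeatedly that
\begin{equation}\label{eq:hom}
\max_{p\in L^2(\omega;Y)}\Big\{2\int E\cdot p-\gamma\|p\|_s^2\Big\}=q/\gamma\qquad(\gamma>0).
\end{equation}

\emph{The case $\kappa>1$.} By \eqref{eq:dir}, $\ip{\mathcal Tp}p=(1+O(\ve))\|Tp\|^2$. The field $H-E$ is an $m$-th gradient, so \eqref{eq:loc} and \eqref{eq:reg} give
\begin{equation}\label{eq:HE}
|\ip{H-E}p|\le C\ve_*\mu^{1/2}\|p\|_s\le C\ve_*(\mu+\|p\|_s^2).
\end{equation}
The claim follows from \eqref{eq:I} and \eqref{eq:hom}.

\emph{The case $\kappa<1$, lower bound.} Now \eqref{eq:dir} gives
\begin{equation}\label{eq:Tsoft}
(1-C\ve)\|Tp\|^2\le\ip{\mathcal Tp}p\le(1+C\ve)\|Tp\|^2+C\ve^2\delta^2\|p\|^2.
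\end{equation}
Test \eqref{eq:I} with $p(x)=p_E(\beta^2x)$, which vanishes outside $\omega_-$. By Lemma \ref{le:lower} and Proposition \ref{pr:model}, $\cL_E(p)=\beta^{-2d}\cL_E(p_E)\ge q-C\mu\delta$ and $\|p\|_{L^1}^2\le C\delta\|p\|^2\le C\mu^2$. Thus $\|p\|_s^2=2\int E\cdot p-\cL_E(p)\le C\mu$ and $|\ip{H-E}p|\le C\ve_*\mu$. By \eqref{eq:Tsoft}, $\mathcal I\ge q-C\mu(\ve_*+\delta)$.

\emph{The case $\kappa<1$, upper bound.} If $s\ge\delta$, then $\delta\|p\|^2\le2\mu\|p\|_s^2$. So \eqref{eq:HE} holds by the Cauchy--Schwarz inequality, and we conclude from \eqref{eq:Tsoft} and \eqref{eq:hom}.

Let $s<\delta$, so that $\mu>\frac12$. Here we need the fidelity term of \eqref{eq:J}, because $(\nabla\cdot)^mH$ does not vanish. Given $p$, let $w$ be the maximizer in \eqref{eq:cG}, and put
\[
X_1=\|p-\nabla^mw\|_{L^2(\cB_R)},\qquad X_2=\ve^m\|w\|_{L^2(\cB)}.
\]
Then $\ip{\mathcal Tp}p\ge X_1^2+X_2^2/\alpha$, and $X_1^2\ge(1-C\ve)\|Tp\|^2$ by \eqref{eq:neu}. The function $w_0=\cC_{R_0}w$ satisfies $\|p-\nabla^mw_0\|\le CX_1$ and $\ve^m\|w_0\|\le CX_2$. By the equation for $u$,
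\[
\ip{H-E}p=\ip{H-E}{p-\nabla^mw_0}+\frac{\ve^m}\alpha\int_{\cB}(f-u)(\ve x)\,w_0(x)\,dx.
\]
The first term is at most $C\ve_*X_1$. The region $|t|<2\delta$ contributes at most $C\delta^{1/2}X_2$ to the second. In each of the regions $\pm t>2\delta$ we have $p=0$. As $w_0$ has compact support in $\cB$, Poincar\'e's inequality in $t$ bounds its $L^2$ norm there by $CX_1$. Altogether,
\[
2\ip{H-E}p\le C\ve_*X_1+C\delta^{1/2}X_2\le\ve_*X_1^2+X_2^2/\alpha+C(\ve_*+\delta).
\]
The expression in \eqref{eq:I} is therefore at most $2\int E\cdot p-(1-C\ve_*)\|p\|_s^2+C(\ve_*+\delta)$. Now \eqref{eq:hom} completes the proof.
\end{proof}

The term $\ve^d\mu\delta$ in \eqref{eq:main} cannot be improved by any formula that ignores the shape of the rim. For $m\ge2$ and $\ve\le\delta$, which includes the scaling of \cite{ABSM}, this term is the whole remainder.

\begin{proposition}\label{pr:opt}
Suppose $|PE|\ge\gamma>0$, and let $\ve,\delta$ be small in terms of $\gamma$, independently of $\kappa$. Put $h=\ve\delta$ and $D_l=l\Sigma\times(-h,h)$. There is $l\in[\ve,2\ve]$ such that the values of $\dJ$ for $D_l$ and $D_{l+h}$ differ by at least $c\gamma^2\ve^d\mu\delta$. Both sets satisfy Assumption \ref{as:dom} with the same size $l$ and aspect ratio $h/l$.
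\end{proposition}

\begin{proof}
For $D_l$, the parameter $\lambda$ equals $\lambda_l=sl/(2h)$, and
\[
l^d\,\Q_0E\cdot E=2h\,l^{d-1}\Big(\frac{\lambda_lF_{\lambda_l}(E)}s+\frac{|\Sigma||\Pi E|^2}{1+s}\Big).
\]
By \eqref{eq:mono}, this at least doubles as $l$ goes from $\ve$ to $\ve+\lceil1/\delta\rceil h$. By Theorem \ref{th:main} and \eqref{eq:size}, $\dJ$ then changes by at least $c\gamma^2\ve^d\mu$. One of the $\lceil1/\delta\rceil$ steps of length $h$ gives the claim.
\end{proof}

\section{Explicit formulas for the planar strip}\label{sec:plane}

Let $d=2$, $m\ge2$, $\Sigma=(-1,1)$ and $\delta=\ve$, as in \cite{ABSM}. Let $E^0,\dots,E^m$ be the orthonormal basis of $Y$ given by $(e_1+zn)^{\otimes m}=\sum_j\binom mj^{1/2}z^jE^j$. Then $T_1(1)=\varsigma\sqrt m\,(E^{m-1}\otimes E^m+E^m\otimes E^{m-1})$ and $B(k)=\varsigma|k|\mathbb B$. By \eqref{eq:Asoft} and the Beta integral, $\mathbb B_{mm}=-c_m$, $\mathbb B_{jl}=0$ if $j+l$ is odd, and otherwise
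\begin{equation}\label{eq:Bplane}
\mathbb B_{jl}=\binom mj^{1/2}\binom ml^{1/2}\frac{\Gamma(\frac{j+l+1}2)\,\Gamma(m-\frac{j+l+1}2)}{2\pi\,(m-1)!}.
\end{equation}
The matrix $\mathbb A=A(1)$ is positive definite on $PY$, since the tensors $(e_1+zn)^{\otimes m}$ span $Y$. In an eigenbasis of $\mathbb A$, problem \eqref{eq:g} splits into copies of Prandtl's equation
\[
\lambda\phi+(-\partial^2)^{1/2}\phi=1\ \text{ in }(-1,1),\qquad\phi=0\ \text{ elsewhere}.
\]
With $\Phi(\lambda)=\int\phi$ we obtain $F_\lambda(E)=\mathbb A^{-1}\Phi(\lambda\mathbb A^{-1})PE\cdot PE$. For example, Theorem \ref{th:main} gives, uniformly for $0<\kappa<1$,
\[
\dJ=-\frac{\alpha\ve^2}{2c_m}\,\Phi\Big(\frac\kappa{2c_m\ve(1-\kappa)}\Big)(\nu\cdot E)^2-2\alpha\ve^3(1-\kappa)\big(|E|^2-(\nu\cdot E)^2\big)+O\Big(\frac{\ve^4\log(1/\ve)}{\kappa+\ve}\Big).
\]

\begin{corollary}
In this setting the following hold.
\begin{enumerate}
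\item[(i)] Fix $f$ and $v$ such that $E$ is neither parallel nor orthogonal to $\nu$, and let $\kappa=\kappa(\ve)$. The quotient of $\dJ$ by $2\ve^3\alpha(\kappa-1)\M E\cdot E$ tends to $1$ if and only if $\ve/\kappa+\ve\kappa\to0$.
\item[(ii)] For every fixed $\kappa\in(0,\infty)$, formula \eqref{eq:fixed} holds, with a constant depending on $\kappa$.
\item[(iii)] Uniformly for $\kappa\le\ve^2$ and for $\kappa\ge\ve^{-2}$, with $Z=\mathbb A^{-1}PE$,
\[
\dJ=\frac{\varsigma\alpha}4\Big(\pi\ve^2\,Z\cdot E+\ve^3\log\frac1\ve\ |T_1(1)Z|^2\Big)+O(\ve^3).
\]
For $\kappa\le\ve^2$ this is \eqref{eq:crack}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $|\kappa-1|\M=(s+\Pi)^{-1}$. By Theorem \ref{th:main} and \eqref{eq:size}, the quotient is
\[
(1+o(1))\,\frac{\lambda F_\lambda(E)+\vartheta}{2|PE|^2+\vartheta},\qquad\vartheta=\frac{2s}{1+s}|\Pi E|^2\le2|E|^2.
\]
The minimum in \eqref{eq:mono} is positive for each finite $\lambda$ and decreases to $0$. So the quotient tends to $1$ exactly when $\lambda\to\infty$, which is the stated condition.

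(ii) We may assume $\kappa\ne1$. Put $b_*=(s+\Pi)^{-1}E=|\kappa-1|\M E$ and $p=\chi\theta_\delta b_*$. Formula \eqref{eq:res} and its estimate apply to this $p$, and give $q(\omega;E)=\cL_E(p)+O(\delta^2)$. Formula \eqref{eq:p2} holds with $b_*$ in place of $b$. Hence
\[
q(\omega;E)=4\delta\,E\cdot b_*-4\varsigma\delta^2\,\mathbb Bb_*\cdot b_*\int|k|r^2|\hat\theta|^2dk+O(\delta^2).
\]
Since $|\hat\theta|^2=2\sin^2k/(\pi k^2)$, the integral is $\frac2\pi\log\frac1\delta+O(1)$. By Theorem \ref{th:main} and Proposition \ref{pr:model}, $\dJ=\frac{\varsigma\alpha}2\ve^2q(\omega;E)+O(\ve^4)$, and \eqref{eq:fixed} follows.

(iii) Here $\lambda\le\delta$. Let $\phi^0=(1-x^2)_+^{1/2}$. It is classical that $(-\partial^2)^{1/2}\phi^0$ equals $1$ for $|x|<1$ and $1-|x|(x^2-1)^{-1/2}$ for $|x|>1$. So $g^0=\phi^0Z$ solves \eqref{eq:g} with $\lambda=0$. Testing the difference of the equations with $g-g^0$ gives $\|g-g^0\|_{H^{1/2}}\le C\lambda$. Consequently
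\[
F_\lambda(E)=\frac\pi2Z\cdot E+O(\delta),\qquad\|\rho_\delta*(g-g^0)\|_{H^1}\le C\delta^{1/2}.
\]
Within distance $2\delta$ of $\pm1$, the mollifications of $(\phi^0)'$ and $(-\partial^2)^{1/2}\phi^0$ are $O(\delta^{-1/2})$. In the rest of $\Sigma$ they equal $(\phi^0)'+O(\delta(1-|x|)^{-3/2})$ and $1$, respectively. It follows that $\|U\|_{L^2(\Sigma)}\le C$ and $\|Lg_\delta\|^2=|T_1(1)Z|^2\log\frac1\delta+O(1)$. The remaining terms in Definition \ref{de:Q} are $O(\delta)$, and we apply Theorem \ref{th:main}. For $\kappa<1$ we have $Z=c_m^{-1}(\nu\cdot E)\nu$ and $|T_1(1)Z|^2=m|Z|^2$.
\end{proof}

\section*{Conclusion}
For every order $2m$, the leading effect of a small thin inclusion changes at only two contrasts, $\kappa\asymp\delta$ and $\kappa\asymp1/\delta$. A single equation on the mid-surface describes both transitions. It determines the energy up to the order at which the shape of the rim matters. We have not treated curved mid-surfaces.

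\appendix
\section{Proof of Lemma \ref{le:layer}}\label{app}

Write $(ik+zn)^{\otimes m}=\sum_{j=0}^mz^{m-j}h_j$. The tensor $h_j$ is a homogeneous polynomial of degree $j$ in $k$, and $h_0=\nu$. We have $h_j\cdot h_l=0$ for $j\ne l$, and $h_j\cdot h_j=\binom mj(-|k|^2)^j$. For $|t|\ge\delta$ put $\zeta_k(t)=\zeta(|k|(|t|-\delta))$. The constructions below are explicit, and the last assertion of the lemma can be read off from them. They are invariant under rescaling of $t$, so it is enough to check the estimate in (i) for $|k|=1$, where $\eta=\delta$.

\smallskip
\emph{The case $\kappa>1$.} The range of $T_k$ consists of the fields $\sum_jh_jw^{(m-j)}$ with $w\in H^m(\R)$. In $|t|<\delta$, solve $w^{(m)}=\nu\cdot\phi$ with $w(0)=\dots=w^{(m-1)}(0)=0$. On each side continue $w$ by its Taylor polynomial of degree $m-1$ at $\pm\delta$, multiplied by $\zeta_k$. Let $\cE_k\phi$ be the corresponding field. For $|k|=1$ and $j<m$ we have $|w^{(j)}|\le C\eta(1+\eta)^{m-1}\|\phi\|_\infty$ in the layer. So $\cE_k\phi-\chi\phi$ obeys the same bound everywhere, and it vanishes for $|t|>1+\eta$. This proves (i).

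In (ii), $\sigma$ corresponds to a function $w$ for which $w^{(m)}$ is constant in the layer. Moreover $\sigma(0)=A(k)a+\psi$, because $P\cE_k\phi$ vanishes at $0$ and $PLP=0$. The Cartesian components of $\sigma$ are $(ik)^\gamma w^{(j)}$ with $|\gamma|+j=m$. The derivative of such a component is zero if $j=m$. Otherwise it is $ik_l$ times another component, where $l$ is the first index with $\gamma_l>0$. Hence $\sigma'=\cN(k)\sigma$ in the layer, with $\cN$ linear in $k$. Taylor's formula gives (ii) with $\cN_j=\cN^j/j!$.

\smallskip
\emph{The case $\kappa<1$.} To $\sigma\in L^2(\R;Y)$ associate the distributions
\[
Z_0=\nu\cdot\sigma,\qquad Z_j=Z_{j-1}'+h_j\cdot\sigma\quad(1\le j\le m).
\]
Then $\sigma$ is in the range of $T_k$ if and only if $Z_m=0$. Given $\phi$, put $Z_m=0$ and solve $Z'_{j-1}=Z_j-h_j\cdot\phi$, $Z_{j-1}(0)=0$, in $|t|<\delta$ for $j=m,\dots,1$. Continue $Z_j$ by $Z_j(\pm\delta)\zeta_k$ on each side, and set
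\[
\cE_k\phi=Z_0\nu+\chi\phi+(1-\chi)\sum_{j=1}^m\frac{Z_j-Z'_{j-1}}{h_j\cdot h_j}\,h_j.
\]
The distributions associated with this field are the $Z_j$ just constructed, so it lies in the range of $T_k$. For $|k|=1$ we have $|Z_j|\le C\eta(1+\eta)^{m-1}\|\phi\|_\infty$, and (i) follows as before.

For (ii), let $a=a_0\nu$. We have
\[
h_l\cdot T(k,z)\nu=h_l\cdot\nu-i^l\binom ml\frac{|k|^{2l}z^{2m-l}}{(|k|^2+z^2)^m}.
\]
The Fourier transform in $t$ of the distribution $Z_j$ associated with $K_ka$ is therefore
\[
a_0\sum_{l\le j}(iz)^{j-l}h_l\cdot T(k,z)\nu=a_0\,(iz)^j\sum_{l>j}\binom ml\frac{|k|^{2l}z^{2m-2l}}{(|k|^2+z^2)^m}.
\]
This function is integrable in $z$ and has the parity of $j$. So $Z_j$ is continuous and $Z_j(0)=\gamma_j|k|^{j+1}a_0$, with constants $\gamma_j$ such that $\gamma_0=c_m$ and $\gamma_j=0$ for odd $j$. The functions $Z_j$ associated with $\sigma$ have the same values at $0$, and they solve $Z'_{j-1}=Z_j-h_j\cdot\psi$ in the layer. Using \eqref{eq:Asoft}, we get for $|t|<\delta$
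\[
\sigma(t)=\psi+\sum_{\substack{0\le j<m\\ j\text{ even}}}\frac{\gamma_j}{c_m}\frac{t^j|k|^j}{j!}\,A(k)a-\sum_{j=1}^m\frac{t^j}{j!}(h_j\cdot\psi)\,\nu.
\]
Only even powers of $|k|$ occur, and these are polynomials in $k$. Since $A(k)a$ and $\psi$ are the images of $A(k)a+\psi$ under $P$ and $\Pi$, this proves (ii). \qed

\end{document}
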